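\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rp}{R^{\perp}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Pointwise estimates for the quasi-geostrophic equation]{Pointwise estimates for the quasi-geostrophic equation with Morrey data and with dissipation of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare solutions of the dissipative quasi-geostrophic equation pointwise with the linear evolution of their initial data. For $\alpha\in(1,2)$ we prove existence, two-sided estimates and derivative bounds for all nonnegative measures in the critical Morrey space, with constants depending only on the norm. For every $\alpha\in(0,2)$ and data in $L^q(\R^2)$, $2/\alpha<q<\infty$, we obtain two-sided estimates and uniform asymptotics with explicit rates. We also show that $2/(\alpha-1)$ is the only such $q$ for which comparability holds for all data and all times.
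\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the dissipative quasi-geostrophic equation in the plane,
\begin{equation}\label{qg}
\left\{
\begin{array}{l}
\theta_t+u\cdot\nabla\theta+(-\Delta)^{\alpha/2}\theta=0,\qquad u=\Rp\theta,\\
\theta(0,\cdot)=\theta_0,
\end{array}\right.
\end{equation}
where $\alpha\in(0,2)$, $\Rp=(-R_2,R_1)$ and $R_i=\partial_i(-\Delta)^{-1/2}$. The equation is invariant under $\theta\mapsto\lambda^{\alpha-1}\theta(\lambda^\alpha t,\lambda x)$, and it is called subcritical, critical or supercritical according as $\alpha>1$, $\alpha=1$ or $\alpha<1$. We write $P_t=e^{-t(-\Delta)^{\alpha/2}}$ and denote the kernel of $P_t$ by $p(t,x)$.

The model comes from geophysical fluid dynamics \cite{CMT}. Global weak solutions were constructed in \cite{R,Ma}. Global regularity was proved in \cite{CW} for $\alpha>1$ and in \cite{CV,KNV,DD} for $\alpha=1$. For $\alpha>1$ there is also a theory in scale-invariant spaces. It covers large data in $L^{2/(\alpha-1)}$ \cite{CF}, large data in the closure of the Schwartz class in a critical Besov space \cite{MZa}, and small data in Lorentz and Morrey spaces \cite{G}.

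Two-sided pointwise bounds were found by Jakubowski and Serafin \cite{JS}. For $\alpha\in(1,2)$ and $0\le\theta_0\in L^{2/(\alpha-1)}$ they proved that
\begin{equation}\label{comp}
C^{-1}P_t\theta_0(x)\le\theta(t,x)\le CP_t\theta_0(x),\qquad t>0,\ x\in\R^2.
\end{equation}
They also showed that $\theta/P_t\theta_0\to1$ uniformly as $t\to0$, $t\to\infty$ or $|x|\to\infty$, and they bounded the derivatives of $\theta$. Their lower bound is deduced from these limits by compactness. Its constant therefore depends on $\theta_0$ in an unspecified way, and the argument does not reach data such as homogeneous functions. For $\alpha\le1$, the closest result we know is due to Yamamoto and Sugiyama \cite{YS}. They obtained $|\theta(t,x)-p(t,x)\int\theta_0|\le C(1+t)|x|^{-3-\alpha}$ for data that are small in $H^3$ and satisfy weighted decay conditions.

We extend \eqref{comp} in two directions. The first concerns the data. For $\alpha\in(1,2)$ let $\M$ be the Morrey space of Radon measures with
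$$
\norm{\mu}_\M=\sup_{x\in\R^2,\,r>0}r^{\alpha-3}|\mu|(B(x,r))<\infty .
$$
We call a solution \emph{regular} if $\theta$, $u$ and all their spatial derivatives are bounded and continuous on each strip $[t_1,t_2]\times\R^2$, $0<t_1<t_2<\infty$, and the equation holds pointwise for $t>0$. A regular solution is \emph{admissible} if it is nonnegative, $\norm{\theta(t)}_\M$ is bounded on bounded time intervals, and $\theta(t)\to\theta_0$ vaguely as $t\to0$.

\begin{thm}\label{thm:morrey}
Let $\alpha\in(1,2)$, $0\le\theta_0\in\M$ and $M=\norm{\theta_0}_\M$. Then \eqref{qg} has a global admissible solution. With $\kappa=4(2+\alpha)/(\alpha-1)$ and $C=C(\alpha)$, every admissible solution satisfies, for all $t>0$ and $x\in\R^2$,
\begin{gather*}
\frac{P_t\theta_0(x)}{C(1+M)^{\kappa}}\le\theta(t,x)\le C(1+M)^{\kappa}P_t\theta_0(x),\\
|\theta(t,x)-P_t\theta_0(x)|\le CM(1+M)^{\kappa-1}P_t\theta_0(x).
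\end{gather*}
\end{thm}

The space $\M$ contains $L^{2/(\alpha-1)}$, and the nonnegative solutions studied in \cite{JS} are admissible. It also contains $L^{2/(\alpha-1),\infty}$, non-decaying functions such as $|x_1|^{1-\alpha}$, and singular measures on fractals of dimension $3-\alpha$. No smallness is required. Moreover, $\M$ is \emph{exactly} the class of nonnegative data for which \eqref{comp} can hold together with the scale-invariant decay $\norm{\theta(t)}_\infty\le Ct^{-(\alpha-1)/\alpha}$; this follows from \eqref{eq:PM} below.

The second direction is the order of dissipation. Weak solutions are defined in Section \ref{sec:riesz}.

\begin{thm}\label{thm:Lq}
Let $\alpha\in(0,2)$, $2/\alpha<q<\infty$ and $\theta_0\in L^q(\R^2)$. Put
$$
A(t)=\norm{\theta_0}_q\,t^{(\alpha-1-2/q)/\alpha}.
$$
Then \eqref{qg} has a global weak solution such that, with $C=C(\alpha,q)$, for all $t>0$ and almost all $x$,
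\begin{align}
|\theta(t,x)-P_t\theta_0(x)|&\le CA(t)(1+A(t))^{1+\alpha}P_t|\theta_0|(x),\label{eq:Lq1}\\
\theta(t,x)&\ge C^{-1}(1+A(t))^{-2-\alpha}P_t\theta_0(x)\qquad\text{if }\theta_0\ge0.\label{eq:Lq2}
\end{align}
If in addition $\theta_0\in L^1$, then $A(t)$ may be replaced by $(\norm{\theta_0}_1+\norm{\theta_0}_q)t^{-1/\alpha}$. The same estimates hold for every regular solution such that $\theta(t)\to\theta_0$ in $L^q$ as $t\to0$.
\end{thm}

For $q=2/(\alpha-1)$ the function $A$ is constant. If $2/q>\alpha-1$, which is automatic for $\alpha\le1$, then $A(t)\to0$ as $t\to\infty$. In that case, for nonnegative data of any size, \eqref{comp} holds on $[t_0,\infty)\times\R^2$ for each $t_0>0$, and $\norm{\theta(t)/P_t\theta_0-1}_\infty=O(A(t))$ as $t\to\infty$. If $2/q<\alpha-1$, the same is true on $(0,t_0]$ and as $t\to0$. The restriction on time cannot be removed.

\begin{thm}\label{thm:sharp}
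Let $\alpha\in(0,2)$, $2/\alpha<q<\infty$ and $2/q\ne\alpha-1$. There is a nonnegative $\theta_0\in L^q(\R^2)$ for which no weak solution satisfies \eqref{comp}, whatever the constant.
\end{thm}

Our last result carries the derivative bounds and the limits in time of \cite{JS} over to Morrey data.

\begin{thm}\label{thm:grad}
In the setting of Theorem \ref{thm:morrey}, every admissible solution satisfies
$$
|\nabla^\kk\theta(t,x)|\le C(\alpha,\kk,M)\,t^{-|\kk|/\alpha}P_t\theta_0(x)
$$
for every multi-index $\kk$. If $\theta_0\neq0$ and $r^{\alpha-3}\sup_x\theta_0(B(x,r))\to0$ as $r\to0$ (respectively $r\to\infty$), then $\norm{\theta(t)/P_t\theta_0-1}_\infty\to0$ as $t\to0$ (respectively $t\to\infty$).
\end{thm}

We do not claim that the solutions above are unique or that $\kappa$ is optimal, and we do not study the limit $|x|\to\infty$.

The estimates rest on Theorem \ref{thm:lin}, a two-sided bound for the linear equation with a divergence-free drift. Two-sided kernel bounds are known for drifts of Kato type when $\alpha>1$ \cite{BJ,JSz}, and for H\"older drifts \cite{XZ,MZ}. For divergence-free drifts of critical regularity, upper bounds were proved in \cite{MM,NNSW}; see \cite{CZ} for related Harnack inequalities. Theorem \ref{thm:lin} adds a lower bound and an error estimate. It holds for every $\alpha\in(0,2)$, and its constants involve only a Lebesgue norm of the drift, which may be supercritical.

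Several of our tools are classical. We use Meyer's decomposition of jumps \cite{Me}, whose application to upper bounds follows \cite{BGK} (see also \cite{AN}), and Khas'minskii's moment argument \cite{Kh}. Lemma \ref{lem:smooth} is a relative of the nonlinear maximum principle of \cite{CVi}. The symmetrization of the nonlinear term goes back to \cite{De,R,Ma}, and the uniformly local bootstrap in Proposition \ref{prop:mass} is in the spirit of local energy estimates for the Navier--Stokes equations \cite{LR}.

Section 2 collects facts about the stable semigroup and the Riesz transform. Section 3 treats the linear equation. In Section 4 we prove the estimates of Theorem \ref{thm:morrey}, and Theorems \ref{thm:Lq} and \ref{thm:sharp}. Section 5 contains the proof of Theorem \ref{thm:grad} and the existence part of Theorem \ref{thm:morrey}.

Unless stated otherwise, the constants $c,C>0$ depend only on $\alpha$ and may change from line to line. We write $f\approx g$ if $cf\le g\le Cf$, and $\pair fg=\int fg$. The exponent conjugate to $q$ is $q'$. For $\alpha>1$ we put $\gamma=1-1/\alpha$.

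\section{Preliminaries}

\subsection{Stable semigroup}
The operator $\Delta^{\alpha/2}=-(-\Delta)^{\alpha/2}$ generates the isotropic stable L\'evy process $Z$, whose L\'evy density is $\nu(z)=c_\alpha|z|^{-2-\alpha}$. We have (see \cite{BJ} and \cite[Lemma 3.1]{Sz})
\begin{equation}\label{eq:p}
p(t,x)\approx\frac{t}{(t^{1/\alpha}+|x|)^{2+\alpha}},\qquad|\nabla^\kk p(t,x)|\le C_\kk t^{-|\kk|/\alpha}p(t,x).
\end{equation}
We put $\omega(x)=(1+|x|)^{-2-\alpha}$, so that $p(1,\cdot)\approx\omega$.

Let $\alpha>1$ and $m_\mu(r)=r^{\alpha-3}\sup_x|\mu|(B(x,r))$. Summing \eqref{eq:p} over dyadic annuli gives
\begin{equation}\label{eq:PM}
c\,m_\mu(t^{1/\alpha})\le t^\gamma\norm{P_t|\mu|}_\infty\le C\sum_{j\ge0}2^{-j(2\alpha-1)}m_\mu(2^jt^{1/\alpha})\le C\norm{\mu}_\M .
\end{equation}

\subsection{Riesz transform}\label{sec:riesz}
We have $\Rp h=\mathrm{p.v.}\,K*h$ with $K(x)=(x_2,-x_1)/(2\pi|x|^3)$, and $\Rp$ is bounded on $L^q$ for $1<q<\infty$. If $\alpha>1$, then
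\begin{equation}\label{eq:tail}
\int_{|y|>r}|h(x-y)|\,|y|^{-2}dy\le C\norm{h}_\M r^{1-\alpha},
\end{equation}
so the same formula defines $\Rp h$ for $h\in\M\cap C^1_b$. For such $h$,
\begin{equation}\label{eq:sub}
\Rp h=\frac1{\Gamma(1/\alpha)}\int_0^\infty \tau^{1/\alpha-1}\nabla^\perp P_\tau h\,d\tau,\qquad\nabla^\perp=(-\partial_2,\partial_1).
\end{equation}
For compactly supported $h$ this follows by the Fourier transform. The general case follows by truncation, using \eqref{eq:tail} and the bound $\int_0^\infty\tau^{1/\alpha-1}|\nabla p(\tau,y)|d\tau\le C|y|^{-2}$.

\begin{lemma}\label{lem:duh}
Let $\alpha>1$ and let $\theta$ be admissible. There are matrix kernels $G(t,\cdot)$ with $\norm{G(t)}_1\le Ct^{-1/\alpha}$ such that, for $0<s<t$,
\begin{align}
\theta(t)&=P_{t-s}\theta(s)-\int_s^t\nabla p(t-r)*(u\theta)(r)\,dr,\label{eq:duh1}\\
u(t)&=P_{t-s}u(s)-\int_s^tG(t-r)*(u\theta)(r)\,dr.\label{eq:duh2}
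\end{align}
Moreover, $\norm{P_tu(s)}_\infty\le Ct^{-\gamma}\norm{\theta(s)}_\M$ for all $s,t>0$.
\end{lemma}

\begin{proof}
The first identity is Duhamel's formula. Applying \eqref{eq:sub} to it and using Fubini's theorem, we get \eqref{eq:duh2} with
$$
G(t)=\frac1{\Gamma(1/\alpha)}\int_0^\infty\tau^{1/\alpha-1}\nabla^\perp\nabla p(t+\tau)\,d\tau .
$$
By \eqref{eq:p}, $\norm{G(t)}_1\le C\int_0^\infty\tau^{1/\alpha-1}(t+\tau)^{-2/\alpha}d\tau=Ct^{-1/\alpha}$. By \eqref{eq:p} and \eqref{eq:PM}, $\norm{\nabla P_{t+\tau}\theta(s)}_\infty\le C(t+\tau)^{-1}\norm{\theta(s)}_\M$. Inserting this in \eqref{eq:sub} gives the last claim.
\end{proof}

Let $\varphi\in C_c^\infty(\R^2)$, and let $h\in L^q\cap L^\infty$ with $1<q<\infty$, or $h\in\M\cap C_b^1$. Since $K$ is odd,
\begin{equation}\label{eq:Q}
Q(h,\varphi):=\int h\,\Rp h\cdot\nabla\varphi=\iint H_\varphi(x,y)h(x)h(y)\,dx\,dy,
\end{equation}
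where $H_\varphi(x,y)=\frac12K(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))$ is symmetric. If $\varphi$ is supported in $B(x_0,r)$, then
\begin{equation}\label{eq:H}
|H_\varphi(x,y)|\le
\begin{cases}
C\norm{\nabla^2\varphi}_\infty|x-y|^{-1}&\text{for all }x,y,\\
C\norm{\nabla\varphi}_\infty\one_{B(x_0,r)}(x)\,|y-x_0|^{-2}&\text{if }|y-x_0|\ge2r.
\end{cases}
\end{equation}
A \emph{weak solution} with datum $\theta_0\in L^q$ is a function $\theta$ such that $\norm{\theta(t)}_q$ is bounded, $\norm{\theta(t)}_\infty$ is locally integrable on $[0,\infty)$, and for all $t>0$ and $\varphi\in C_c^\infty$,
\begin{equation}\label{eq:weak}
\pair{\theta(t)}\varphi-\pair{\theta_0}\varphi=\int_0^t\Big(\pair{\theta(s)}{\Delta^{\alpha/2}\varphi}+Q(\theta(s),\varphi)\Big)ds.
\end{equation}

\section{Estimates for the linear equation}

In this section $\alpha\in(0,2)$, $I=[t_0,t_1]$, and $b$ is a divergence-free vector field on $I\times\R^2$ which is bounded and continuous together with all its spatial derivatives. For $s,t\in I$, in either order, let $X_{s,t}(x)$ solve
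$$
X_{s,t}(x)=x+\int_s^tb(r,X_{s,r}(x))\,dr+Z_t-Z_s .
$$
For a fixed path of $Z$, the function $X_{s,t}-Z_t$ solves an ordinary differential equation with a divergence-free Lipschitz field. Hence $X_{s,t}$ preserves Lebesgue measure and its inverse is $X_{t,s}$. For $s\le t$ put
$$
T_{s,t}f(x)=\E f(X_{t,s}(x)),\qquad T^*_{s,t}g(y)=\E g(X_{s,t}(y)).
$$
These operators are mutually adjoint positive contractions on every $L^k$. They preserve constants and integrals, and $T_{s,t}=T_{r,t}T_{s,r}$ for $s\le r\le t$. If $Y$ is independent of $Z$ and has density $f$, then $X_{s,t}(Y)$ has density $T_{s,t}f$. By It\^o's formula, for $v\in C_b^{1,2}$,
\begin{align}
v(t)-T_{s,t}v(s)&=\int_s^tT_{r,t}\big(\partial_rv+b\cdot\nabla v-\Delta^{\alpha/2}v\big)(r)\,dr,\label{eq:ito1}\\
T^*_{s,t}v(t)-v(s)&=\int_s^tT^*_{s,r}\big(\partial_rv+b\cdot\nabla v+\Delta^{\alpha/2}v\big)(r)\,dr.\label{eq:ito2}
\end{align}
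In particular, $T_{s,t}$ is the solution operator of $\partial_tv+b\cdot\nabla v=\Delta^{\alpha/2}v$.

Fix $q\in(2/\alpha,\infty]$ and put
$$
\beta=\frac2{\alpha q}<1,\qquad L=\sup_{s\in I}\int_I|r-s|^{-\beta}\norm{b(r)}_q\,dr .
$$
Reversing time exchanges $T$ and $T^*$ and does not change $L$. Every estimate below therefore has a time-reversed counterpart, which we use freely.

\begin{thm}\label{thm:lin}
Let $\tau=t_1-t_0$ and $A=\tau^{-1/\alpha}L<\infty$. There is $C=C(\alpha)$ such that for every Borel function $f\ge0$ with $P_\tau f<\infty$,
\begin{gather}
C^{-1}(1+A)^{-2-\alpha}P_\tau f\le T_{t_0,t_1}f\le C(1+A)^{2+\alpha}P_\tau f,\label{eq:lin1}\\
|T_{t_0,t_1}f-P_\tau f|\le CA(1+A)^{1+\alpha}P_\tau f.\label{eq:lin2}
\end{gather}
\end{thm}

Constant drifts, with $q=\infty$, show that the dependence on $A$ is optimal in all three bounds.

The main tool is Meyer's decomposition. Let $J$ be even, with $0\le J\le\nu$ and $\lambda=\int J<\infty$. Denote by $Z^J$, $X^J$, $T^J$ the objects obtained by using the L\'evy density $\nu-J$ in place of $\nu$. The measure-preserving and contraction properties above hold for them too. The process $Z$ is the sum of $Z^J$ and an independent compound Poisson process. Conditioning on the last jump of the latter in $(s,t]$ gives
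\begin{equation}\label{eq:meyer}
T_{s,t}f=e^{-\lambda(t-s)}T^J_{s,t}f+\int_s^te^{-\lambda(t-r)}T^J_{r,t}(J*T_{s,r}f)\,dr .
\end{equation}
Let $S_\rho h(x)$ be the average of $h$ over $B(x,\rho)$.

\begin{lemma}\label{lem:smooth}
There is $\eps_0=\eps_0(\alpha)\in(0,1]$ such that for bounded $f$, $s<t$, $\rho=\eps_0(t-s)^{1/\alpha}$ and $k\in\{1,\infty\}$,
\begin{equation}\label{eq:contr}
\norm{T_{s,t}f}_k\le2^{-1-2/\alpha}\norm f_k+\sup_{s\le r\le t}\norm{S_\rho T_{s,r}f}_k .
\end{equation}
Furthermore,
\begin{align}
\norm{T_{s,t}f}_\infty&\le C(t-s)^{-2/\alpha}\sup_{s\le r\le t}\,\sup_x\int_{B(x,(t-s)^{1/\alpha})}|T_{s,r}f|,\label{eq:loc}\\
\norm{T_{s,t}f}_\infty&\le C(t-s)^{-2/(\alpha k)}\norm f_k,\qquad1\le k\le\infty.\label{eq:nash}
\end{align}
\end{lemma}

\begin{proof}
Take $J=c_\alpha\rho^{-2-\alpha}\one_{B(0,\rho)}$ in \eqref{eq:meyer}. Then $J*h=\lambda S_\rho h$ and $\lambda(t-s)=\pi c_\alpha\eps_0^{-\alpha}$, so \eqref{eq:contr} holds if $\eps_0$ is small.

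Let $m$ be the double supremum in \eqref{eq:loc}, and put $\Phi(\sigma)=\sigma^{2/\alpha}\norm{T_{s,s+\sigma}f}_\infty$ for $0<\sigma\le t-s$. Applying \eqref{eq:contr} on $[s+\sigma/2,s+\sigma]$ gives $\Phi(\sigma)\le\frac12\Phi(\sigma/2)+Cm$. Since $\Phi$ is bounded, $\sup\Phi\le2Cm$, which is \eqref{eq:loc}. As $m\le\norm f_1$, we get \eqref{eq:nash} for $k=1$. The other cases follow from $|T_{s,t}f|^k\le T_{s,t}|f|^k$.
\end{proof}

The quantity $A$ is invariant under scaling, so for the rest of the section we take $I=[0,1]$ and $Z_0=0$. Then $A=L\ge\int_0^1\norm{b(r)}_qdr$. From now on we only use functions $J$ (possibly $J=0$) with $\lambda\le C$. By \eqref{eq:meyer}, $T^J_{s,t}f\le e^\lambda T_{s,t}f$ for $f\ge0$, so \eqref{eq:nash} holds for $T^J$ as well.

\begin{lemma}\label{lem:disp}
Let $D=\int_0^1|b(r,X^J_{0,r}(y))|\,dr$. Then $\E D^k\le k!\,(CL)^k$ for all $y$ and all integers $k\ge1$.
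\end{lemma}

\begin{proof}
By \eqref{eq:nash}, $\E|b(r,X^J_{s,r}(z))|\le C(r-s)^{-\beta}\norm{b(r)}_q$ for all $z$ and $s<r$. Hence
$$
\sup_{s,z}\ \E\int_s^1|b(r,X^J_{s,r}(z))|\,dr\le CL .
$$
Write $D^k$ as $k!$ times an integral over $r_1<\dots<r_k$ and apply the Markov property $k$ times.
\end{proof}

\begin{lemma}\label{lem:tails}
Let $d_0=64(2+\alpha)/\alpha$, $d\ge d_0$ and $J=\nu\one_{\{|z|>d/d_0\}}$. For all $y$,
\begin{equation}\label{eq:exit}
\PP\Big(\sup_{r\le1}|X^J_{0,r}(y)-y|\ge d/4\Big)\le C\Big(\frac{1+L}d\Big)^{2(2+\alpha)}.
\end{equation}
For every probability density $f$ and every $r\in[0,1]$,
\begin{equation}\label{eq:big}
T_{0,r}f\le T^J_{0,r}f+Cd^{-2-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:big} follows from \eqref{eq:meyer} and $\norm J_\infty\le Cd^{-2-\alpha}$.

Put $\rho=d/d_0\ge1$ and $\xi=\alpha\log\rho/(2\rho)$. For each coordinate $Z^{J,i}$ of $Z^J$,
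\begin{align*}
\log\E e^{\pm\xi Z_1^{J,i}}&=\int_{|z|\le\rho}(\cosh(\xi z_i)-1)\nu(z)\,dz\\
&\le C\rho^{-\alpha}(\xi\rho)^2e^{\xi\rho}\le C\rho^{-\alpha}e^{2\xi\rho}=C.
\end{align*}
Doob's inequality gives
$$
\PP\Big(\sup_{r\le1}|Z^J_r|\ge d/8\Big)\le Ce^{-\xi d/16}=C\rho^{-2(2+\alpha)}.
$$
By Lemma \ref{lem:disp} and Markov's inequality, $\PP(D\ge d/8)\le2e^{-cd/L}\le C(L/d)^{2(2+\alpha)}$. Since $|X^J_{0,r}(y)-y|\le|Z^J_r|+D$, we obtain \eqref{eq:exit}.
\end{proof}

\begin{lemma}\label{lem:TV}
For every probability density $f\in C_c^\infty$ and $0<t\le1$,
$$
\norm{T_{0,t}f-P_tf}_1\le CLt^{-1/\alpha}.
$$
\end{lemma}

\begin{proof}
Let $w(r)=T_{0,r}f-P_rf$. For $t/2\le r\le t$, formula \eqref{eq:ito1} applied to $P_rf$ gives
$$
w(r)=T_{t/2,r}w(t/2)+e(r),\qquad e(r)=-\int_{t/2}^rT_{\sigma,r}(b(\sigma)\cdot\nabla P_\sigma f)\,d\sigma .
$$
Since $\norm{\nabla P_\sigma f}_{q'}\le C\sigma^{-1/\alpha-\beta}$, we have $\norm{e(r)}_1\le CLt^{-1/\alpha}$.

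Let $Y$ have density $f$, and let $\chi$ be the normalized indicator of $B(0,\rho)$. Then
$$
S_\rho w(r)=\E\big[\chi(\cdot-X_{0,r}(Y))-\chi(\cdot-Y-Z_r)\big].
$$
We have $\norm{\chi(\cdot-a)-\chi(\cdot-a')}_1\le C|a-a'|/\rho$, so Lemma \ref{lem:disp} yields $\norm{S_\rho w(r)}_1\le CL/\rho$. Now \eqref{eq:contr}, with $k=1$, on the interval $[t/2,t]$ gives
$$
\norm{w(t)}_1\le2^{-1-2/\alpha}\norm{w(t/2)}_1+CLt^{-1/\alpha}.
$$
Thus $\Psi=\sup_{t\le1}t^{1/\alpha}\norm{w(t)}_1$, which is at most $2$, satisfies $\Psi\le\Psi/2+CL$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lin}]
Let $f,g\in C_c^\infty$ be probability densities supported in $B(y,1)$ and $B(x,1)$, respectively, and put $d=|x-y|$. Then $\pair{P_1f}g\approx\omega(x-y)$. It suffices to prove the asserted inequalities after pairing with $g$. Indeed, by a partition of unity they then hold for all nonnegative $f,g\in C_c^\infty$, and by continuity they hold pointwise. At a fixed point they are inequalities between finite measures tested on $f$, so they extend to Borel functions. Below, $Y$ and $Y'$ have densities $f$ and $g$ and are independent of the noise.

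\emph{Lower bound.} Take $J=c_\alpha\omega\le\nu$ in \eqref{eq:meyer}. Then
$$
\pair{T_{0,1}f}g\ge c\int_0^1\iint T_{0,r}f(z)\,\omega(z'-z)\,(T^J_{r,1})^*g(z')\,dz\,dz'\,dr .
$$
The functions $T_{0,r}f$ and $(T^J_{r,1})^*g$ are the densities of $X_{0,r}(Y)$ and $X^J_{1,r}(Y')$. The laws of $Z$ and $Z^J$ depend only on $\alpha$. So, by Lemma \ref{lem:disp} and Markov's inequality, there is $\rho=C(1+L)$ such that for every $r$ these two densities give mass at least $1/2$ to $B(y,\rho)$ and $B(x,\rho)$, respectively. Hence
$$
\pair{T_{0,1}f}g\ge c(1+2\rho+d)^{-2-\alpha}\ge c(1+L)^{-2-\alpha}\omega(x-y).
$$

\emph{Upper bound.} For $d<d_0$ use \eqref{eq:nash}. For $d\ge d_0$ take $J$ as in Lemma \ref{lem:tails}, and write
$$
\pair{T^J_{0,1}f}g=\pair{T^J_{0,1/2}f}{(T^J_{1/2,1})^*g}.
$$
Both factors on the right are probability densities, bounded by $C$ in view of \eqref{eq:nash}. Every point $z$ satisfies $|z-y|\ge d/2$ or $|z-x|\ge d/2$. On the first set we integrate the first factor using \eqref{eq:exit}, and on the second set we integrate the second factor. This gives
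$$
\pair{T^J_{0,1}f}g\le C\min\Big\{1,\Big(\frac{1+L}d\Big)^{2(2+\alpha)}\Big\}\le C\Big(\frac{1+L}d\Big)^{2+\alpha}.
$$
Together with \eqref{eq:big}, this completes the proof of \eqref{eq:lin1}.

\emph{Error estimate.} For $L\ge1$, \eqref{eq:lin2} follows from \eqref{eq:lin1}. Let $L\le1$, and put $F=T_{0,1/2}f$, $F_0=P_{1/2}f$, $V=T^*_{1/2,1}g$ and $V_0=P_{1/2}g$. Then
\begin{equation}\label{eq:three}
\pair{T_{0,1}f-P_1f}g=\pair{F-F_0}{V-V_0}+\pair{F-F_0}{V_0}+\pair{F_0}{V-V_0}.
\end{equation}
By \eqref{eq:lin1} on the two halves of $I$, we have $F+F_0\le C\omega(\cdot-y)$ and $V+V_0\le C\omega(\cdot-x)$. Splitting the plane as before and using Lemma \ref{lem:TV}, we get
$$
|\pair{F-F_0}{V-V_0}|\le C\omega(x-y)\big(\norm{F-F_0}_1+\norm{V-V_0}_1\big)\le CL\,\omega(x-y).
$$
Next, \eqref{eq:ito2} with $v(r)=P_{1-r}g$ gives
\begin{align*}
|\pair{F-F_0}{V_0}|&=\Big|\int_0^{1/2}\pair{T_{0,r}f}{b(r)\cdot\nabla P_{1-r}g}\,dr\Big|\\
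&\le C\int_0^{1/2}\pair{T_{0,r}f}{|b(r)|\,\omega(\cdot-x)}\,dr .
\end{align*}
If $d<d_0$, this is at most $CL$ by Lemma \ref{lem:disp}. If $d\ge d_0$, insert \eqref{eq:big}. The constant term contributes at most $Cd^{-2-\alpha}\norm\omega_{q'}\int_0^1\norm{b(r)}_qdr\le CL\,d^{-2-\alpha}$. To treat the other term, let $\mathcal E$ be the event in \eqref{eq:exit} and $D$ the variable of Lemma \ref{lem:disp}, both for the starting point $Y$. Outside $\mathcal E$ the path stays at distance at least $d/2$ from $x$. So this term contributes at most
$$
Cd^{-2-\alpha}\E D+C\,\E[D\one_{\mathcal E}]\le CL\,d^{-2-\alpha}+C(\E D^2)^{1/2}\PP(\mathcal E)^{1/2}\le CL\,d^{-2-\alpha}.
$$
The last term of \eqref{eq:three} is handled in the same way after reversing time.
\end{proof}

\section{Asymptotics and estimates of solutions}

If $\theta$ is a regular solution, then by \eqref{eq:ito1}
\begin{equation}\label{eq:rep}
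\theta(t)=T_{s,t}\theta(s),\qquad0<s<t,
\end{equation}
where $T$ corresponds to the drift $b=u$. It remains to control $L$.

\subsection{Morrey data}
Let $\alpha\in(1,2)$, let $\theta$ be admissible, and let $M=\norm{\theta_0}_\M$. Unlike Lebesgue norms, the norm of $\M$ can grow under an incompressible flow. The next proposition shows that it stays bounded along the solution.

\begin{proposition}\label{prop:mass}
There is $N=CM(1+M)^{(3-\alpha)/(\alpha-1)}$ such that, for all $t>0$,
$$
\norm{\theta(t)}_\M\le N,\qquad\norm{\theta(t)}_\infty\le Nt^{-\gamma}.
$$
\end{proposition}

\begin{proof}
Fix $t_*>0$. For $\ell\ge t_*^{1/\alpha}$ put
$$
N_\ell=\sup\Big\{\rho^{\alpha-3}\int_{B(x,\rho)}\theta(t):\ x\in\R^2,\ \rho\ge\ell,\ 0<t\le t_*\Big\}.
$$
By admissibility, $N_\ell$ is a bounded function of $\ell$. Fix $\rho\ge\ell$ and put $m=N_\ell\rho^{3-\alpha}$. By \eqref{eq:rep} and \eqref{eq:loc}, letting $s\to0$, we get
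\begin{equation}\label{eq:sup}
\norm{\theta(t)}_\infty\le Cm\,t^{-2/\alpha},\qquad0<t\le t_*.
\end{equation}

Choose $\varphi\in C_c^\infty(B(x_0,2\rho))$ with $\one_{B(x_0,\rho)}\le\varphi\le1$ and $\norm{\nabla^j\varphi}_\infty\le C\rho^{-j}$ for $j=1,2$. Then $|\Delta^{\alpha/2}\varphi(x)|\le C\rho^{-\alpha}\omega((x-x_0)/\rho)$, so
$$
|\pair{\theta(t)}{\Delta^{\alpha/2}\varphi}|\le Cm\rho^{-\alpha}.
$$
Splitting at $|x-y|=t^{1/\alpha}$ and using \eqref{eq:sup}, we obtain for every $x$
$$
\int_{B(x_0,4\rho)}\frac{\theta(t,y)}{|x-y|}\,dy\le Ct^{1/\alpha}\norm{\theta(t)}_\infty+Cm\,t^{-1/\alpha}\le Cm\,t^{-1/\alpha}.
$$
Summing over dyadic annuli gives $\int_{|y-x_0|\ge4\rho}\theta(t,y)|y-x_0|^{-2}dy\le Cm\rho^{-2}$. Hence, by \eqref{eq:Q}, \eqref{eq:H} and $t^{1/\alpha}\le\rho$,
$$
|Q(\theta(t),\varphi)|\le Cm^2\rho^{-2}t^{-1/\alpha}+Cm^2\rho^{-3}\le Cm^2\rho^{-2}t^{-1/\alpha}.
$$
This is integrable at $t=0$ because $\alpha>1$. We test the equation with $\varphi$ on $[s,t]$ and let $s\to0$. Since $\theta\ge0$, we get
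$$
\int_{B(x_0,\rho)}\theta(t)\le4M\rho^{3-\alpha}+Cm\,t_*\rho^{-\alpha}+Cm^2\rho^{-2}t_*^{\gamma}.
$$
Divide by $\rho^{3-\alpha}$ and take the supremum. For some $C_0=C_0(\alpha)\ge1$,
\begin{equation}\label{eq:boot}
N_\ell\le4M+C_0\big(t_*^{1/\alpha}/\ell\big)^{\alpha-1}N_\ell(1+N_\ell).
\end{equation}

As $N_\ell$ is bounded, \eqref{eq:boot} gives $N_\ell\le8M$ for all large $\ell$. Put
$$
\Lambda=[2C_0(1+32M)]^{1/(\alpha-1)},\qquad\ell_0=\Lambda t_*^{1/\alpha}.
$$
Suppose that $N_\ell\le8M$ and $\max(\ell/2,\ell_0)\le\ell'\le\ell$. The definition of $N_\ell$ gives $N_{\ell'}\le4N_\ell\le32M$. Then \eqref{eq:boot} gives $N_{\ell'}\le4M+N_{\ell'}/2$, that is, $N_{\ell'}\le8M$. After finitely many steps we reach $N_{\ell_0}\le8M$.

Now \eqref{eq:sup} with $\rho=\ell=\ell_0$ yields $\norm{\theta(t_*)}_\infty\le CM\Lambda^{3-\alpha}t_*^{-\gamma}$. We also have $\rho^{\alpha-3}\int_{B(x,\rho)}\theta(t_*)\le CM\Lambda^{3-\alpha}$ for all $\rho$. For $\rho\le t_*^{1/\alpha}$ this follows from the bound just obtained, and for larger $\rho$ it follows from $N_{\ell_0}\le8M$.
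\end{proof}

\begin{proposition}\label{prop:u}
For all $t>0$ we have $\norm{u(t)}_\infty\le CN(1+N)t^{-\gamma}$.
\end{proposition}

\begin{proof}
Fix $\tau,t_*>0$. By regularity, $U=\sup_{0<t\le t_*}t^\gamma\norm{u(\tau+t)}_\infty$ is finite. Let $0<\delta\le1/2$. Apply \eqref{eq:duh2} between the times $\tau+(1-\delta)t$ and $\tau+t$. Lemma \ref{lem:duh} and Proposition \ref{prop:mass} give
$$
\norm{u(\tau+t)}_\infty\le CN(\delta t)^{-\gamma}+C(\delta t)^\gamma NUt^{-2\gamma}.
$$
Thus $U\le CN\delta^{-\gamma}+CN\delta^\gamma U$. Choosing $\delta^\gamma=c/(1+N)$ with $c$ small, we get $U\le CN(1+N)$. This bound does not depend on $\tau$ or $t_*$, and the claim follows.
\end{proof}

\begin{proof}[\bf Proof of the estimates in Theorem \ref{thm:morrey}]
By Proposition \ref{prop:u},
$$
B(t):=t^{-1/\alpha}\int_0^t\norm{u(r)}_\infty dr\le CN(1+N)\le CM(1+M)^{\frac4{\alpha-1}-1}.
$$
Apply Theorem \ref{thm:lin} with $q=\infty$ and $I=[s,t]$ to \eqref{eq:rep}, and let $s\to0$. We have $P_{t-s}\theta(s)\to P_t\theta_0$ pointwise, because $\theta(s)\to\theta_0$ vaguely and the bound $\norm{\theta(s)}_\M\le N$ controls the tails. Therefore $\theta(t)\ge c(1+B(t))^{-2-\alpha}P_t\theta_0$ and
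\begin{equation}\label{eq:B}
|\theta(t)-P_t\theta_0|\le CB(t)(1+B(t))^{1+\alpha}P_t\theta_0 .
\end{equation}
Inserting the bound on $B(t)$ gives all three estimates.
\end{proof}

\subsection{Data in $L^q$}
In this subsection $\alpha\in(0,2)$, $2/\alpha<q<\infty$, and constants may also depend on $q$.

\begin{proof}[\bf Proof of Theorem \ref{thm:Lq}]
\emph{Regular solutions.} By \eqref{eq:rep} and \eqref{eq:nash}, $T_{s,t}\theta_0\to\theta(t)$ in $L^q$ and uniformly as $s\to0$. Hence $\norm{u(r)}_q\le C\norm{\theta(r)}_q\le C\norm{\theta_0}_q$, and on $I=[s,t]$ we have
$$
L\le C\norm{\theta_0}_qt^{1-\beta}=Ct^{1/\alpha}A(t).
$$
We apply Theorem \ref{thm:lin} to the positive and negative parts of $\theta_0$ and let $s\to0$. This gives \eqref{eq:Lq1} and \eqref{eq:Lq2}.

Suppose that also $\theta_0\in L^1$, and put $a=\norm{\theta_0}_1+\norm{\theta_0}_q$. By \eqref{eq:nash} and interpolation, $\norm{\theta(r)}_q\le Ca(1+r)^{\beta-2/\alpha}$. Distinguishing the cases $|r-s|\ge r$ and $|r-s|<r$, we find
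$$
\int_0^\infty|r-s|^{-\beta}(1+r)^{\beta-2/\alpha}dr\le3\int_0^\infty r^{-\beta}(1+r)^{\beta-2/\alpha}dr<\infty,
$$
because $\beta<1<2/\alpha$. So $L\le Ca$, which gives the improved form of $A(t)$.

\emph{Approximate solutions.} Put
$$
K_\eps(x)=\frac{(x_2,-x_1)}{2\pi(|x|^2+\eps^2)^{3/2}} .
$$
This is the kernel of $\Rp e^{-\eps(-\Delta)^{1/2}}$. It is odd and divergence-free, $|K_\eps|\le|K|$, and $\norm{K_\eps*h}_q\le C\norm h_q$ uniformly in $\eps$. Also, $K_\eps$ and all its derivatives belong to $L^{q'}$. By truncating and mollifying $\theta_0$ we get $f_\eps\in C_c^\infty$ with $f_\eps\to\theta_0$ in $L^q$ and $\norm{f_\eps}_k\le\norm{\theta_0}_k$ for $k=1,q$. If $\theta_0\ge0$, then $f_\eps\ge0$.

Fix $\eps$ and $t_*$. For $\eta\in C([0,t_*];L^q)$ with $\norm{\eta(t)}_q\le\norm{\theta_0}_q$, let $\Theta\eta(t)=T_{0,t}f_\eps$, where the drift is $K_\eps*\eta$. The map $\Theta$ preserves this set of functions, and the drifts are uniformly Lipschitz. By Gronwall's lemma, the flows corresponding to $\eta$ and $\tilde\eta$ differ by at most $C_{\eps,t_*}\int_0^t\norm{\eta-\tilde\eta}_q$, uniformly in $x$ and in the path of $Z$; here the constant also depends on $\theta_0$. Since $f_\eps$ is Lipschitz with compact support and the flows preserve measure,
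$$
\norm{\Theta\eta(t)-\Theta\tilde\eta(t)}_q\le C_{\eps,t_*}\int_0^t\norm{\eta(r)-\tilde\eta(r)}_q\,dr .
$$
Thus $\Theta$ has a unique fixed point $\theta^\eps$. As $t_*$ is arbitrary, $\theta^\eps$ is defined for all times.

By \eqref{eq:ito2}, $\theta^\eps$ satisfies \eqref{eq:weak} with $f_\eps$ in place of $\theta_0$ and with the form $Q_\eps$ built from $K_\eps$ in place of $Q$. By \eqref{eq:nash}, $\norm{\theta^\eps(t)}_\infty\le Ct^{-\beta}\norm{\theta_0}_q$. The bounds on $L$ in the first step hold uniformly in $\eps$. So $\theta^\eps$ satisfies the asserted estimates with $P_tf_\eps$ and $P_t|f_\eps|$ in place of $P_t\theta_0$ and $P_t|\theta_0|$.

\emph{Passage to the limit.} We have $|Q_\eps(\theta^\eps(t),\varphi)|\le C_\varphi\norm{\theta_0}_q^2t^{-\beta}$, so the functions $t\mapsto\pair{\theta^\eps(t)}\varphi$ are equicontinuous. Along a subsequence, for every $t>0$, $\theta^\eps(t)\to\theta(t)$ weakly in $L^q$ and weakly-$*$ in $L^\infty$.

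The kernels of $Q_\eps$ satisfy \eqref{eq:H} and converge to $H_\varphi$ in $L^1_{loc}(\R^4)$. For fixed $t$, the part of the double integral outside $B(0,\rho)\times B(0,\rho)$ is $O(\rho^{-2/q})$, uniformly in $\eps$. Inside this set, $\theta^\eps(t)\otimes\theta^\eps(t)$ converges weakly-$*$ in $L^\infty$. Hence $Q_\eps(\theta^\eps(t),\varphi)\to Q(\theta(t),\varphi)$, and dominated convergence gives \eqref{eq:weak}. Finally, $P_tf_\eps\to P_t\theta_0$ and $P_t|f_\eps|\to P_t|\theta_0|$ uniformly, so the estimates are preserved in the weak limit.
\end{proof}

\begin{rem*}
Let $\alpha=1$ and $\theta_0\ge0$, and let $\theta$ be a regular solution as in Theorem \ref{thm:Lq}. Suppose that $u$ is bounded on $(0,1]\times\R^2$, as is the case for the global smooth solutions with $\theta_0\in C_c^\infty$ of any size \cite{DD}. Theorem \ref{thm:lin} with $q=\infty$ gives \eqref{comp} for $t\le1$, and Theorem \ref{thm:Lq} gives it for $t\ge1$. So for such data \eqref{comp} holds at all times in the critical case too.
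\end{rem*}

\begin{proof}[\bf Proof of Theorem \ref{thm:sharp}]
The datum will consist of pairs of discs that turn around each other faster than they diffuse. Let $B_\pm=B((\pm3,0),1)$, $\Omega=B_-\cup B_+$ and $f=\one_\Omega$. Since $2/q\neq\alpha-1$, we can choose $h_n,r_n>0$ with
$$
h_nr_n^{\alpha-1}=n,\qquad h_nr_n^{2/q}=2^{-n},\qquad n\ge1.
$$
Put $\rho_n=20\cdot2^{nq}$, and choose points $z_n$ so that the discs $B(z_n,\rho_nr_n)$ are pairwise disjoint. Define
$$
\theta_0(x)=\sum_{n\ge1}h_nf\big((x-z_n)/r_n\big).
$$
Then $\norm{\theta_0}_q\le\norm f_q$. Suppose that a weak solution satisfies \eqref{comp} with a constant $C_1$. From now on constants may depend on $C_1$.

The function $\vartheta_n(t,x)=h_n^{-1}\theta(r_n^\alpha t,z_n+r_nx)$ satisfies \eqref{eq:weak} with $nQ$ in place of $Q$. Its initial value is $f+g_n$, where $g_n\ge0$ vanishes on $B(0,\rho_n)$ and $\norm{g_n}_q\le2^n\norm f_q$. By scaling,
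\begin{equation}\label{eq:vt}
C_1^{-1}P_tf\le\vartheta_n(t)\le C_1(P_tf+P_tg_n).
\end{equation}
Put $\norm h_*=\norm h_{L^2(B(0,10))}+\int|h(x)|(1+|x|)^{-2}dx$. By \eqref{eq:p}, for $t\le1$ and $|y|\ge20$ we have $\norm{p(t,\cdot-y)}_*\le C|y|^{-2}$. H\"older's inequality then gives
$$
\sup_{t\le1}\norm{P_tg_n}_*\le C\rho_n^{-2/q}\norm{g_n}_q\le C2^{-n}.
$$
Moreover, $\norm{P_tf-f}_*\to0$ as $t\to0$. So \eqref{eq:vt} implies, for $t\le1$,
$$
\norm{\vartheta_n(t)}_*\le C,\qquad\norm{\one_{\Omega^c}\vartheta_n(t)}_*\le C\big(\norm{P_tf-f}_*+2^{-n}\big),
$$
and $\int_{B_\pm}\vartheta_n(t)\ge C_1^{-1}$ when $t$ is small.

Fix $\varphi\in C_c^\infty(B(0,5))$ such that $\varphi(x)=x_2$ on $B_-$ and $\varphi=0$ on $B_+$. Then $H_\varphi=0$ on $B_-\times B_-$ and on $B_+\times B_+$, while
$$
H_\varphi(x,y)=\frac{y_1-x_1}{4\pi|x-y|^3}\ge c,\qquad x\in B_-,\ y\in B_+ .
$$
By \eqref{eq:H} and Young's inequality, $\iint|H_\varphi(x,y)h(x)\tilde h(y)|\,dx\,dy\le C\norm h_*\norm{\tilde h}_*$. Splitting $\vartheta_n$ into its parts on $\Omega$ and on $\Omega^c$, we get for small $t$
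$$
Q(\vartheta_n(t),\varphi)\ge c-C\big(\norm{P_tf-f}_*+2^{-n}\big).
$$
Hence there is $\tau\in(0,1]$ such that $Q(\vartheta_n(t),\varphi)\ge c/2$ for all $t\le\tau$ and all large $n$. For such $n$,
$$
\frac{nc\tau}2\le\pair{\vartheta_n(\tau)-f}\varphi-\int_0^\tau\pair{\vartheta_n(t)}{\Delta^{\alpha/2}\varphi}\,dt\le C,
$$
which is impossible as $n\to\infty$.
\end{proof}

\section{Gradient estimates}

In this section $\alpha\in(1,2)$, and constants may depend on $M$ and on the order of differentiation.

\begin{proof}[\bf Proof of Theorem \ref{thm:grad}]
We prove the derivative bound together with
\begin{equation}\label{eq:gradu}
\norm{\nabla^\kk u(t)}_\infty\le Ct^{-\gamma-|\kk|/\alpha}.
\end{equation}
Scaling preserves $M$, so it is enough to consider $t=1$. Let $\delta\in(0,1)$ and $W=P_1\theta_0+\delta$. By \eqref{eq:PM} and \eqref{eq:p}, we have $W\le C$ and $|\nabla p(\sigma)|*W\le C\sigma^{-1/\alpha}W$ for $\sigma\le1$. Put
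$$
a_k(t)=\max_{|\kk|=k}\Big(\norm{\nabla^\kk u(t)}_\infty+\norm{\nabla^\kk\theta(t)/W}_\infty\Big),\qquad s_k=1-2^{-k-1}.
$$
Each $a_k$ is bounded on $[1/2,1]$, because $\theta$ is regular and $W\ge\delta$. We claim that $a_k\le C$ on $[s_k,1]$, with $C$ independent of $\delta$.

For $k=0$ this follows from the estimates in Theorem \ref{thm:morrey} and from Proposition \ref{prop:u}. Assume the claim for all orders less than $k$, and put $s=s_{k-1}$. By the Leibniz rule, $|\nabla^\kk(u\theta)(r)|\le C(1+a_k(r))W$ for $r\in[s,1]$ and $|\kk|=k$. Differentiate \eqref{eq:duh1} and \eqref{eq:duh2}. In the linear terms let one derivative fall on $p(t-s)$, and in the integrals let all derivatives fall on $u\theta$. We obtain
$$
a_k(t)\le C(t-s)^{-1/\alpha}+C\int_s^t(t-r)^{-1/\alpha}a_k(r)\,dr,\qquad s<t\le1.
$$
Since $1/\alpha<1$, the singular Gronwall inequality \cite[Lemma 7.1.1]{H} gives $a_k(t)\le C(t-s)^{-1/\alpha}$. This proves the claim. Letting $\delta\to0$ gives both derivative bounds.

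We turn to the limits. By \eqref{eq:PM}, the function $\eta(t)=t^\gamma\norm{P_t\theta_0}_\infty$ is bounded. Under the stated hypothesis it tends to $0$ as $t\to0$ (respectively $t\to\infty$). Placing the derivative on $\theta$ when $\tau\le t$ and on $p(\tau)$ when $\tau>t$, we get
$$
|\nabla P_\tau\theta(t)|\le C(t+\tau)^{-1/\alpha}P_{t+\tau}\theta_0\le C(t+\tau)^{-1}\eta(t+\tau).
$$
So, by \eqref{eq:sub} and dominated convergence,
$$
t^\gamma\norm{u(t)}_\infty\le C\int_0^\infty\frac{\sigma^{1/\alpha-1}}{1+\sigma}\,\eta\big(t(1+\sigma)\big)\,d\sigma\longrightarrow0
$$
in the corresponding limit. By dominated convergence again,
$$
B(t)=\int_0^1\sigma^{-\gamma}\,(t\sigma)^\gamma\norm{u(t\sigma)}_\infty\,d\sigma\longrightarrow0,
$$
and \eqref{eq:B} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of existence in Theorem \ref{thm:morrey}]
We use the following result of Carrillo and Ferreira \cite{CF} (see Proposition 3.2 there, and also \cite[Theorem 1.3]{MZa}). Let $q=2/(\alpha-1)$. Each datum in $L^q$ generates a global mild solution in $C([0,\infty);L^q)$, all of whose spatial derivatives belong to $C((0,\infty);L^q\cap L^\infty)$. By the boundedness of $\Rp$ on $L^q$ and Sobolev's embedding, this solution is regular. If the datum is nonnegative, then the solution is nonnegative by \eqref{eq:Lq2}, and it is admissible because $\norm h_\M\le C\norm h_q$.

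Let $\mu_n\in C_c^\infty$ be the mollification at scale $1/n$ of $\one_{B(0,n)}\theta_0$. Then $\mu_n\ge0$, $\norm{\mu_n}_\M\le M$, and $\mu_n\to\theta_0$ vaguely. Let $\theta_n$ be the corresponding solutions and $u_n=\Rp\theta_n$. By Proposition \ref{prop:mass}, $\norm{\theta_n(t)}_\M\le N$. By Theorem \ref{thm:grad}, \eqref{eq:PM} and \eqref{eq:gradu}, all spatial derivatives of $\theta_n$ and $u_n$ are bounded on each strip $[t_1,t_2]\times\R^2$, uniformly in $n$. By the equation, the same holds for the spatial derivatives of $\partial_t\theta_n$.

A subsequence of $\theta_n$ therefore converges, locally uniformly with all spatial derivatives, to a function $\theta\ge0$ with $\norm{\theta(t)}_\M\le N$. By \eqref{eq:tail}, $u_n\to\Rp\theta$ locally uniformly. By \eqref{eq:gradu} and interpolation, the spatial derivatives of $u_n$ converge as well. Thus $\theta$ is a regular solution.

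Finally, Propositions \ref{prop:mass} and \ref{prop:u} give, for $\varphi\in C_c^\infty$,
$$
|\pair{\theta_n(t)-\mu_n}\varphi|\le C_\varphi\int_0^t(1+s^{-\gamma})\,ds\le C_\varphi(t+t^{1/\alpha}),
$$
uniformly in $n$. Letting $n\to\infty$ and then $t\to0$, we see that $\theta(t)\to\theta_0$ vaguely. So $\theta$ is admissible.
\end{proof}

\end{document}
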